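# Searching for a stochastic gravitational-wave background with co-located interferometers and randomly placed monitors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic searches with co-located interferometers are limited by correlated noise that no environmental monitor records. This paper presents a technique that corrects for such noise and bounds what remains. Monitors are placed at random. One group is projected out of the strain data, and a second group samples what the first has missed. For any environmental field of bounded power, the resulting estimate is unbiased if the couplings are known at the sampled points. With $m$ monitors its systematic error is of order $m^{-3/2}$, whereas Wiener subtraction can leave order $m^{-1}$ wherever the monitors are put. We show that no placement or analysis improves on our rate, that the gain of $\sqrt m$ persists for smooth fields, and how errors in the couplings limit it. We also derive a confidence bound on the unmonitored noise that needs only the monitors' cross-spectra and upper bounds on the couplings and the field power.

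## 1. Introduction

A co-located pair of interferometers is especially sensitive to a stochastic gravitational-wave background (SGWB), and especially exposed to common disturbances. For the LIGO Hanford pair, Fotopoulos [1] proposed two diagnostics: coherence with physical environmental monitors (PEMs) [2], and unphysical time-shifts. The completed search [3] set a limit at 460–1000 Hz, but correlated noise prevented one at 40–460 Hz. The problem has returned with the triangular Einstein Telescope, where correlated Newtonian noise may exceed the target sensitivity by orders of magnitude [4, 5].

Other treatments of such noise include subtraction with estimated or known couplings [6, 7], joint fits of a coupling model [8], optimized seismometer arrays [9, 10] and neural networks [11]. They act on the part of the field that the monitors see, and the remainder is assessed from a model or a survey. Reference [1] identified two gaps: broadband noise that is not monitored, and non-linear couplings. We know of no subsequent treatment that bounds the first without a model of the field.

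### 1.1 The stochastic search and incomplete coverage

Consider one frequency bin and $N$ data segments. Each channel gives a *record* in $\mathbb C^N$, normalized so that $\langle a,b\rangle=N^{-1}\sum_t a_t^*b_t$ is the measured cross-spectrum. Thus $\|a\|^2$ is the measured power. The two strain records are

$$
s_i=g_i+n_i,\qquad n_i=\int_X k_i(x)\,\phi_x\,d\mu(x),\qquad i=1,2. \tag{1}
$$

Here $g_i$ is the SGWB plus the detector's own noise. As usual [12], the pairs $(g_{1t},g_{2t})$ are independent and circular Gaussian, with unknown powers $P_i$. Their cross-power is the quantity sought,

$$
S=\gamma(f)\,\frac{3H_0^2\,\Omega_{\rm GW}(f)}{10\pi^2f^3},
$$

where $\gamma$ is the overlap reduction function. The $g_i$ are independent of the environment and the monitors.

The term $n_i$ is environmental. The label $x$ names a monitor that could be installed, including its position, type and axis. The record of a perfect monitor at $x$ is $\phi_x$, the coupling density is $k_i(x)$, and $\mu$ is a probability distribution. We hold the records $\phi_x$ fixed. They need not come from a Gaussian, stationary, homogeneous or smooth field.

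We draw monitor labels $x_j$ from $\mu$. Monitor $j$ records $w_j=\phi_{x_j}+\eta_j$ and comes with estimates $\hat k_{1j},\hat k_{2j}$ of the complex couplings at $x_j$. These complete draws are independent and identically distributed. Given $x_j$, the self-noise $\eta_j$ has zero mean and is independent of the coupling estimates.

Write $\mathbb E$ for expectation, and let $\epsilon_i(x)=k_i(x)-\mathbb E[\hat k_i\mid x]$ be the systematic part of the coupling error. We assume

$$
\|w\|^2\le V,\qquad |\hat k_i|\le\kappa,\qquad \int|\epsilon_i|^2\,d\mu\le\delta^2 . \tag{2}
$$

The first bound concerns time-averaged power, so it permits transients. Known couplings correspond to $\delta=0$. Entirely unknown couplings correspond to $\hat k_i=0$ and $\kappa=0$.

Our main result is that the smallest worst-case systematic error attainable with $m$ monitors is, up to numerical constants,

$$
V\left(\frac{\delta^2}{m}+\frac{\kappa^2}{m^{3/2}}\right). \tag{3}
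$$

Several ingredients have precedents. The $1/m$ residual of a random projection goes back to Maurey (see [13]), and our recursion for it resembles that of [14]. Approximating first and then sampling the remainder is the idea behind Bakhvalov's randomized quadrature [15] and the Hutch++ trace estimator [16]. Our lower bounds use Bakhvalov's device of hidden cells. Correcting a quadratic bias by a sum over distinct pairs is familiar in statistics [17], and correlating distinct witnesses with known couplings appears in [7]. Leave-one-out estimates of a projection error are studied in [18]. The contributions here are the estimator (5), the optimal rate (3) with its analogue for smooth fields, and the observable bound (18).

Section 2 describes the technique. Section 3 compares it with earlier techniques and shows that it is optimal. Section 4 assembles a broadband search with a bound on its systematic error.

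## 2. Random-monitor technique

The main idea is to treat monitor coverage as a sampling problem. Draw $m=q+r$ monitors, with $1\le q<N$ and $r\ge2$. Let $\Pi_j$ project onto the orthogonal complement of $w_1,\dots,w_j$, with $\Pi_0=I$, and define

$$
\ell_j=\|\Pi_{j-1}w_j\|^2 .
$$

This is the power in monitor $j$ that the earlier monitors fail to predict.

Put $\Pi=\Pi_q$, $\nu=\operatorname{rank}\Pi\ge N-q$ and $\theta=N/\nu$. Applying $\Pi$ is Wiener subtraction of the first $q$ monitors. For each of the other $r$ monitors, form

$$
a_j=\Pi(s_1-\hat k_{1j}w_j),\qquad b_j=\Pi(s_2-\hat k_{2j}w_j). \tag{4}
$$

Each such monitor stands in for the whole environment, which is crude but correct on average. We correlate only records cleaned with *different* monitors:

$$
\hat S=\frac{\theta}{r(r-1)}\sum_{j\ne l}\operatorname{Re}\langle a_j,b_l\rangle . \tag{5}
$$

This can be computed from the cross-spectral matrix of the strain and monitor channels, together with the couplings at $r$ points.

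**Result 1.** *We have $\hat S=S+Z+\theta\operatorname{Re}B$. The statistical error $Z$ has zero mean given the monitors, and its variance is given by (12). The systematic error $B$ does not depend on the $g_i$. For every environment satisfying (2),*

$$
\left(\mathbb E|B|^2\right)^{1/2}\le V\left[\delta\sqrt{\frac2q}+\frac{\kappa\,(2/q)^{1/4}}{\sqrt{r-1}}\right]^2 . \tag{6}
$$

*If $\delta=0$, then $\mathbb E\hat S=S$ exactly.*

The choice $q\approx m/3$ gives the rate (3). For $\delta=0$ the bound is then about $3.7\,\kappa^2V/m^{3/2}$.

*Decomposition.* Let $\bar n_i=\mathbb E[\hat k_iw]$, so that $n_i-\bar n_i=\mathbb E[\epsilon_i(x)w]$. Define

$$
e_i=\Pi(n_i-\bar n_i),\qquad u_j=\Pi(\hat k_{1j}w_j-\bar n_1),\qquad v_j=\Pi(\hat k_{2j}w_j-\bar n_2).
$$

Then $a_j=\Pi g_1+e_1-u_j$ and $b_j=\Pi g_2+e_2-v_j$. Let $\bar u,\bar v$ be the averages over the second group, and put $z_1=e_1-\bar u$ and $z_2=e_2-\bar v$. Expanding (5) gives the stated form, with

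$$
Z=\theta\operatorname{Re}\big[\langle\Pi g_1,\Pi g_2\rangle+\langle g_1,z_2\rangle+\langle z_1,g_2\rangle\big]-S,
$$

$$
B=\langle e_1,e_2\rangle-\langle e_1,\bar v\rangle-\langle\bar u,e_2\rangle+U,\qquad
U=\frac1{r(r-1)}\sum_{j\ne l}\langle u_j,v_l\rangle . \tag{7}
$$

*The second group.* Let $\mathbb E'$ denote expectation with the first group fixed. Write $ww^\dagger$ for the operator $a\mapsto w\langle w,a\rangle$, and define

$$
\Sigma=\mathbb E[ww^\dagger],\qquad R=\Pi\Sigma\Pi,\qquad \rho=(\operatorname{tr}R^2)^{1/2}.
$$

Under $\mathbb E'$ the pairs $(u_j,v_j)$ are independent with zero mean. Hence $\mathbb E'B=\langle e_1,e_2\rangle$, which vanishes if $\delta=0$. The covariance operators $C_u$ of $u_j$ and $C_v$ of $v_j$ are both bounded by $\kappa^2R$. Therefore

$$
\mathbb E'|\langle e_1,\bar v\rangle|^2=\frac{\langle e_1,C_ve_1\rangle}{r}\le\frac{\kappa^2\rho\,\|e_1\|^2}{r},
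$$

and likewise for $\langle\bar u,e_2\rangle$.

In $\mathbb E'|U|^2$, a term vanishes if any index occurs only once. The pair $(j,l)$ therefore correlates only with $(j,l)$ and $(l,j)$. By the Cauchy–Schwarz inequality,

$$
\mathbb E'|U|^2\le\frac{2\operatorname{tr}(C_uC_v)}{r(r-1)}\le\frac{2\kappa^4\rho^2}{(r-1)^2}.
$$

With $c^2=\sqrt2\,\kappa^2\rho/(r-1)$, the triangle inequality gives

$$
\left(\mathbb E'|B-\langle e_1,e_2\rangle|^2\right)^{1/2}\le c\,(\|e_1\|+\|e_2\|)+c^2 . \tag{8}
$$

In particular, $(\mathbb E'|B|^2)^{1/2}\le(\|e_1\|+c)(\|e_2\|+c)$.

*The first group.* Since $\Pi w_j=0$ for $j\le q$,

$$
R=\Pi\Big(\Sigma-\frac1q\sum_{j\le q}w_jw_j^\dagger\Big)\Pi,\qquad\text{so}\qquad
\mathbb E\rho^2\le\frac{\mathbb E\|w\|^4}{q}\le\frac{V^2}{q}. \tag{9}
$$

Here we used that projection reduces the Frobenius norm, and the variance of a mean of $q$ independent operators. This is the source of the gain. Wiener subtraction may leave much power behind, but it leaves that power spread over many independent modes, which the second group can average.

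To bound $e_i$, take any fixed record $n$ and let $y_j=\|\Pi_jn\|^2$. The projections are nested and $\Pi_jw_j=0$, so

$$
\langle\Pi_{j-1}n,w_j\rangle=\langle(\Pi_{j-1}-\Pi_j)n,\Pi_{j-1}w_j\rangle .
$$

It follows that

$$
|\langle\Pi_{j-1}n,w_j\rangle|^2\le\ell_j\,(y_{j-1}-y_j). \tag{10}
$$

Now take $n=\mathbb E[\epsilon_iw]$, and let $\mathbb E_j$ average over draw $j$ alone. Then $y_{j-1}=\mathbb E_j[\epsilon_i(x_j)\langle\Pi_{j-1}n,w_j\rangle]$. The Cauchy–Schwarz inequality and (10) give

$$
y_{j-1}^2\le\delta^2V\,(y_{j-1}-\mathbb E_jy_j).
$$

If $\delta>0$, measure $y_j$ in units of $\delta^2V$, so that $y_0\le1$, and put $A_j=\mathbb Ey_j^2$. Since $y_j^2\le y_{j-1}y_j$,

$$
A_j\le A_{j-1}-\mathbb Ey_{j-1}^3\le A_{j-1}\big(1-A_{j-1}^{1/2}\big).
$$

The inequality $(1-x)^{-1/2}\ge1+x/2$ shows that $A_j^{-1/2}\ge A_{j-1}^{-1/2}+1/2$, unless $A_j$ is already zero. Restoring units,

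$$
\left(\mathbb E\|e_i\|^4\right)^{1/2}\le\frac{2\delta^2V}{q}. \tag{11}
$$

By the Cauchy–Schwarz and Minkowski inequalities, (8) implies

$$
(\mathbb E|B|^2)^{1/2}\le\prod_{i=1}^2\left[(\mathbb E\|e_i\|^4)^{1/4}+(\mathbb Ec^4)^{1/4}\right].
$$

Inserting (9) and (11) proves (6).

*The statistical error.* Fix all the monitors. In an orthonormal basis of the range of $\Pi$, the quantity $\theta\langle\Pi g_1,\Pi g_2\rangle$ is an average of $\nu$ independent products with mean $S$. The terms of $Z$ that are linear in the $g_i$ have zero mean and are uncorrelated with this average. So $Z$ has zero mean, and the Gaussian moment formulas give

$$
\operatorname{Var}Z=\frac{P_1P_2+S^2+\theta\left(P_1\|z_2\|^2+P_2\|z_1\|^2+2S\operatorname{Re}\langle z_1,z_2\rangle\right)}{2\nu}. \tag{12}
$$

This completes the derivation of Result 1.

Since $\mathbb E\|z_i\|^2\le2\delta^2V/q+\kappa^2V/r$, the variance (12) approaches that of an uncontaminated pair when $q$ and $r$ are large and $q\ll N$.

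## 3. Comparison of the techniques

We compare techniques by the error that survives unlimited integration. In this section $N\to\infty$ at fixed $m$, so that $Z\to0$ and $\theta\to1$. The lower bounds use stationary Gaussian fields. They grant the analyst the exact cross-spectral matrix of all recorded channels, which determines the distribution of the data.

Assume that $\mu$ has no atoms, and divide $X$ into $M=2m$ cells of equal measure. In cell $a$ let

$$
\phi_x=\sqrt V\,\chi_a\zeta_a,\qquad\chi_a\in\{0,1\}, \tag{13}
$$

where the $\zeta_a$ are independent unit-power Gaussian records. Take noiseless monitors and $k_i=\hat k_i=\kappa$. The environment then adds

$$
T=\frac{\kappa^2V}{M^2}\sum_a\chi_a
$$

to the cross-power and to both auto-powers. Any placement leaves at least $m$ cells unvisited.

First let every $\chi_a=1$. The noise from the unvisited cells is independent of all the monitors. Subtracting the same function of the monitor records from both channels therefore leaves a bias of at least

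$$
\frac{\kappa^2Vm}{M^2}=\frac{\kappa^2V}{4m}. \tag{14}
$$

This covers Wiener filters, filters built from the known couplings, and neural networks, with any optimization of the positions. The coherence technique assigns $\kappa^2V/M^2$ to each monitor, so it misses at least the same amount even if all the monitors' contributions are added. Time-shifts do not help, because the $\zeta_a$ may have the same spectral shape as the SGWB.

Monitor noise makes the worst case for Wiener subtraction larger still. Take a uniform field of power $pV$ and self-noise of power $(1-p)V$. The bias is $\kappa^2V/[1/p+m/(1-p)]$, with maximum $\kappa^2V/(1+\sqrt m)^2$. The guarantee (6) with $\delta=0$ is smaller than this from about $m=30$. It is smaller by a factor of 6 at $m=600$ and 20 at $m=6000$.

No further improvement in the rate is possible.

**Result 2.** *Allow any estimator and any placement of $m$ monitors, including a random placement or one that adapts to earlier readings. For some environment satisfying (2), the root-mean-square error in $S$ is at least*

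$$
\max\left(\frac{\kappa^2V}{8m^{3/2}},\ \frac{\delta^2V}{6m}\right). \tag{15}
$$

For the first term, let the $\chi_a$ in (13) be independent fair coins. Choose $S=S_0-T$ and $P_i=2S_0-T$, where $S_0=\kappa^2V/M$. These values satisfy $0\le S\le P_i$, and they make the spectral matrix of $(s_1,s_2)$ independent of the coins.

A monitor reveals only the coin of its own cell. After $m$ placements, at least $m$ coins remain independent and fair given everything observed. The conditional standard deviation of $S$ is then at least

$$
\frac{\kappa^2V}{M^2}\cdot\frac{\sqrt m}{2}=\frac{\kappa^2V}{8m^{3/2}} .
$$

This bounds the error averaged over the coins, and hence the error for some choice of them.

For the second term, take $\hat k_i=0$ and put $T_0=\delta^2V/M$. Compare two situations:

- There is no field, and $S=T_0$.
- One uniformly chosen cell carries a field of power $V$, the couplings are $\delta\sqrt M$ there and zero elsewhere, and $S=0$.

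In the second situation the environment contributes $T_0$. Adjusting the $P_i$ therefore makes the strain spectral matrices equal. With probability at least $1/2$, the placement made in the first situation misses the chosen cell, and the two sets of observations then coincide. On that event the two squared errors sum to at least $T_0^2/2$. One of the mean-square errors is thus at least $T_0^2/8$, which gives (15).

Results 1 and 2 together establish (3). Randomness is essential over this class of fields. Given fixed positions, a field can vanish at exactly those points and be uniform elsewhere.

The field (13) is discontinuous, but the gain does not depend on this.

**Result 3.** *Let $\mu$ be uniform on $[0,1]^d$, let the monitors be noiseless, and let $\delta=0$. Suppose that $x\mapsto\phi_x$ has continuous derivatives up to order $s\ge1$, and that it and these derivatives have power at most $V$. The optimal worst-case error is of order*

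$$
\kappa^2V\,m^{-3/2-2s/d}, \tag{16}
$$

*and (5) attains it with $q\approx m/3$. The subtraction techniques above can leave order $\kappa^2V\,m^{-1-2s/d}$ for every placement. The constants depend only on $s$ and $d$.*

For the upper bound we use a standard local interpolation argument (compare [19]). Choose $J$ interior nodes of the unit cube that determine every polynomial of degree below $s$. By continuity, there are small cubes of some side $b$ around them such that any choice of one point from each gives uniformly bounded interpolation weights.

Rescale this pattern to a cube of side $h\le1$ that lies in $X$ and contains $x_{j+1}$. If each small cube holds one of the first $j$ monitors, Taylor's theorem gives $\ell_{j+1}\le CVh^{2s}$, where we may take $C\ge1$. Hence

$$
\Pr\big(\ell_{j+1}>CVh^{2s}\big)\le J\exp(-jb^dh^d).
$$

This also holds for $h>1$, because $\ell_{j+1}\le V$. Integrating the tail gives $\mathbb E\ell_{j+1}^2\le C'V^2j^{-4s/d}$.

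Now fix the first $j=\lfloor q/2\rfloor$ monitors and apply (9) to the next $q-j$ records, each projected by $\Pi_j$. This gives $\mathbb E\rho^2\le\mathbb E\ell_{j+1}^2/(q-j)$. Equation (8) with $e_i=0$ then yields (16).

For the lower bounds, use $M=h^{-d}$ cubic cells with $1/h=\lceil(2m)^{1/d}\rceil$. Multiply the field (13) in each cell by $h^s$ times a rescaled copy of a fixed smooth bump $\psi\ge0$. Choose $\psi$ to be supported inside the unit cube, with it and its derivatives up to order $s$ bounded by one. The field is then admissible, and each cell's contribution to $T$ is multiplied by $h^{2s}(\int\psi)^2$. The arguments for (14) and for the first term of (15) give the two claimed orders.

## 4. Proposed search algorithm

### 4.1 Place and veto

Let $X$ cover the region from which the environment can couple, and weight $\mu$ by the expected coupling strength. For seismic Newtonian noise, the coupling kernel follows from Newton's law and a density model [20]. Sampling in proportion to the larger of the two kernel magnitudes makes $\kappa$ equal to the integral of that magnitude.

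An existing PEM system or an optimized array need not be discarded. Project its records out of all the data first, and apply section 2 to what remains. Frequency vetoes, including those from time-shifts, can be kept if they are chosen from separate data and independently of the random draws.

### 4.2 Estimate the couplings

Couplings are needed only at the $r$ sampled points. Zero-mean calibration errors enter (6) only through $\kappa$, so they do not affect the rate. Systematic errors enter through $\delta^2$, and the full rate is kept if $\delta/\kappa$ is at most of order $m^{-1/4}$.

The derivations never use the physical meaning of $x$. The label may therefore also select a non-linear function of the sensor outputs. Examples are the product of a slow and a fast channel, or the sine of a scatterer's optical phase. Any upconversion that is a superposition of such terms has the form (1), provided that the computed record is unbiased for $\phi_x$.

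When the coupling is a function of channels that are already recorded, additional monitors cost only computation, as with random features [21]. Taking $\hat k_i=0$ and $\sqrt N\ll q\ll N$ then makes the systematic error in a bin negligible beside the statistical one.

### 4.3 Bound the systematics

Equation (6) is a worst-case statement made before any data are taken. The monitors can also report how complete their own coverage is.

Restore the frequency index and form $\hat\Omega=\sum_f\omega_f\hat S_f$. The real weights $\omega_f$ are fixed in advance and normalized to the chosen SGWB template. The systematic error is

$$
B_\Omega=\sum_f\omega_f\theta_f\operatorname{Re}B_f .
$$

Assume the pointwise bounds $|\epsilon_{if}(x)|\le\Delta_f$, and let $\Theta$ be a fixed upper bound on the $\theta_f$, such as $N/(N-q)$. Put $W_f=\Theta|\omega_f|V_f$, and define

$$
L=\sum_fW_f\Delta_f^2,\qquad D_1=\frac1L\sum_fW_f\Delta_f^2\sum_{j\le q}\frac{\ell_{jf}}{V_f},
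$$

$$
K=\sum_fW_f\kappa_f^2,\qquad D_2=\frac1K\sum_fW_f\kappa_f^2\sum_{j\le q}\frac{\ell_{jf}^2}{V_f^2}. \tag{17}
$$

The $\ell_{jf}$ are the Cholesky pivots of the measured monitor cross-spectral matrix. So $D_1$ and $D_2$ are observable, and they count the effective number of independent disturbances that the array sees.

**Result 4.** *Fix $0<\alpha<1$ and put $t=\ln(6/\alpha)$. Define*

$$
\mathcal E=\frac{10L\max(D_1,t^2)}{q^2},\qquad
\mathcal C=\frac{\sqrt{20}\,K\max(\sqrt{D_2},t)}{q(r-1)},
$$

*with $\mathcal E=0$ if $L=0$ and $\mathcal C=0$ if $K=0$. For every environment satisfying these assumptions, with probability at least $1-\alpha$ over the monitor draws,*

$$
|B_\Omega|\le\mathcal E+\sqrt{2/\alpha}\,\big(2\sqrt{\mathcal E\mathcal C}+\mathcal C\big). \tag{18}
$$

The derivation rests on the following inequality.

**Lemma.** *Let $v_1,\dots,v_q$ be independent, identically distributed vectors with mean $n$ and $\|v_j\|\le b$. Let $I=Q_0\ge Q_1\ge\dots\ge Q_q$ be orthogonal projections, with $Q_j$ determined by the first $j$ draws and $Q_jv_j=0$. Put $A=\sum_j\|Q_{j-1}v_j\|^2$. For any $t>0$, with probability at least $1-e^{-t}$,*

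$$
\|Q_qn\|\le\frac{\sqrt{10}}{q}\max(\sqrt A,\,bt). \tag{19}
$$

To prove this, let $y_j=\|Q_jn\|^2$. Whenever $y_{j-1}>0$, define $\xi_j=|\langle Q_{j-1}n,v_j\rangle|/y_{j-1}$. Then $\mathbb E_j\xi_j\ge1$ and $\xi_j\le b/\sqrt{y_{j-1}}$.

Inequality (10) used only nestedness and the vanishing of the projected draw, so it applies here. If $y_q>0$, it gives

$$
\sum_j\xi_j\le\sqrt A\left(\sum_j\frac{y_{j-1}-y_j}{y_{j-1}^2}\right)^{1/2}\le\sqrt{\frac{A}{y_q}}, \tag{20}
$$

because each term in the bracket is at most $1/y_j-1/y_{j-1}$.

Put $C=\sqrt{10}$ and $a=Cbt/q$. If $a\ge b$, then (19) is immediate, so suppose $a<b$. Set $X_j=a\xi_j/b$ when $\sqrt{y_{j-1}}>a$, and $X_j=a/b$ otherwise. Then $0\le X_j\le1$ and $\mathbb E_jX_j\ge a/b$. By convexity,

$$
\mathbb E_jC^{-X_j}\le1-(1-1/C)\,\mathbb E_jX_j\le e^{-(1-1/C)a/b}.
$$

Iterating this and applying Markov's inequality,

$$
\Pr\Big(\sum_jX_j\le t\Big)\le e^{-t(C-1-\ln C)}\le e^{-t},
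$$

since $C-1-\ln C>1.01$. Outside this event, either $\sqrt{y_q}\le a$, or every $X_j$ equals $a\xi_j/b$ and so $\sum_j\xi_j>q/C$. In the second case (20) gives $\sqrt{y_q}<C\sqrt A/q$. This proves the lemma.

We apply the lemma three times in a direct sum over frequencies, which avoids any trials factor for the number of bins. First, for $i=1,2$, take

$$
v=\bigoplus_f\sqrt{\Theta|\omega_f|}\;\epsilon_{if}(x)\,w_f,\qquad Q_j=\bigoplus_f\Pi_{jf}.
$$

Here $b^2=L$ and $A\le LD_1$, so

$$
\sum_f\Theta|\omega_f|\,\|e_{if}\|^2\le\mathcal E. \tag{21}
$$

Next take the operators $v=\bigoplus_f\sqrt{W_f}\,\kappa_f\,w_fw_f^\dagger/V_f$ with the Frobenius norm. Let $Q_j$ act on each block by $Y\mapsto\Pi_{jf}Y\Pi_{jf}$. Here $b^2=K$ and $A=KD_2$, so

$$
\sum_f\frac{W_f\kappa_f^2\rho_f^2}{V_f^2}\le\frac{10K\max(D_2,t^2)}{q^2}.
$$

The Cauchy–Schwarz inequality turns this into

$$
\sum_f\Theta|\omega_f|\,c_f^2\le\mathcal C. \tag{22}
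$$

The three bounds hold together with probability at least $1-\alpha/2$. Fix a first group for which they hold. By (21), the conditional mean of $B_\Omega$ has magnitude at most $\mathcal E$. By (8), (21) and (22), its conditional standard deviation is at most $2\sqrt{\mathcal E\mathcal C}+\mathcal C$, whatever the correlations between bins. Chebyshev's inequality with failure probability $\alpha/2$ gives (18).

Since $D_1,D_2\le q$, the bound is at worst of order $L/m+K/m^{3/2}$ at fixed $\alpha$. It improves automatically in a simple environment. If the monitors are noiseless and the field is a superposition of $p$ sources, at most $p$ pivots in each bin are non-zero, and (18) falls as $m^{-2}$. That order cannot be improved even when every monitor reads zero, since one unvisited cell of (13) can contribute $\kappa^2V/(4m^2)$.

If only the strength of the couplings is known, set $\hat k_i=0$ and put all the monitors in the first group. The estimate is then ordinary Wiener subtraction, rescaled by $\theta$, and (18) reads $|B_\Omega|\le\mathcal E$. This bounds the broadband noise that such a search fails to monitor.

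### 4.4 SGWB search

The statistical error can be treated as in the standard search. Let $\tilde P_i=P_i+\theta\|z_i\|^2$ and $\tilde S=S+\theta\operatorname{Re}\langle z_1,z_2\rangle$. Given the monitors, these are the expected auto- and cross-powers of the averaged records $\sqrt\theta\,\bar a$ and $\sqrt\theta\,\bar b$. Equation (12) implies

$$
\operatorname{Var}Z\le\frac{\tilde P_1\tilde P_2+\tilde S^2}{2\nu},
$$

which is the usual variance formula applied to the cleaned channels.

Take any statistical interval for $\hat\Omega$ with failure probability $\alpha'$, and widen it on each side by the right-hand side of (18). The result covers the true amplitude with probability at least $1-\alpha-\alpha'$.

## 5. Conclusions

Random placement turns incomplete monitor coverage into a sampling error that can be corrected and bounded. With couplings known at the sampled points, the worst-case error falls as $m^{-3/2}$. This improves on Wiener subtraction by a factor of order $\sqrt m$ and is the best possible rate. With only a bound on the couplings, the monitors' own cross-spectra still give a confidence bound on the unmonitored noise.

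The guarantees have limits. They require the representation (1) and a power bound that also holds where no monitor stands. Noise from outside $X$, or optical cross-talk that no monitor in $X$ could record, is not covered. The comparison with earlier techniques concerns the worst case, and an optimized array may do better in a particular field. The S5 monitors were not placed at random, so these results give no new limit from the Hanford data. Whether a feasible array brings (18) below the statistical error of a future detector depends on site measurements that we have not made.
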